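\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\p}{\partial}

\begin{document}
\title{K\"AHLER METRICS IN A CONFORMAL CLASS WITHOUT PROLONGATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Tod showed that the K\"ahler metrics in an anti--self--dual
conformal class correspond to parallel sections of an explicit connection on a
bundle of rank ten. We give a short proof in which no equation is prolonged.
The connection is the symmetric square of local twistor transport plus one
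invariant term, so it may be evaluated in the scale selected by the section.
In that scale its three rows are the K\"ahler condition, the definition of the
Ricci form, and the Bianchi identity.

We also give short proofs of their criterion for metrics which are not
anti--self--dual, and of their theorem on metrisable projective structures.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be an oriented Riemannian four--manifold. A K\"ahler structure in
the conformal class $[g]$ is a metric $\hat g=\Omega^2g$ together with an
orthogonal almost complex structure which is parallel for $\hat g$. As in
\cite{DT}, it is required to induce the given orientation, so that the K\"ahler
form is self--dual (SD). We are concerned with the following question.
\begin{itemize}
\item Which K\"ahler structures, if any, does $[g]$ contain?
\end{itemize}
When the Weyl tensor is anti--self--dual (ASD), the main theorem of Dunajski and
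Tod \cite[Theorem 2.3]{DT} identifies these structures with parallel sections
of a connection $\D$ on
\[
E=\Lambda^2_+(M)\oplus\Lambda^1(M)\oplus\Lambda^2_-(M).
\]
Their proof starts from Pontecorvo's reformulation of the problem as a twistor
equation \cite{Pon}, and closes that equation by two rounds of differentiating
and commuting derivatives. Dunajski and Gover \cite{DG} follow the same route in
all even dimensions. General prolongations of conformal Killing forms are
constructed in \cite{Sem,GS,HSSS}; in the last two of these the result is a
tractor connection corrected by curvature.

In Section \ref{sec_conditions} we prove the theorem (Theorem \ref{theo_main})
without prolonging anything. We first show that $\D$ is conformally invariant.
It is enough to test this on squares of local twistors, where it comes down to
three short identities for a pair of one--index spinors. We then pass to the
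scale in which the first component of the section has constant length. The
second component disappears there, and both directions of the correspondence
can be read off. The whole proof consists of Lemma \ref{lemma_scale},
Proposition \ref{prop_inv} and Section \ref{sub_ASD}. The Ricci identity is used
only to say that curvature annihilates a parallel spinor.

Several ingredients are borrowed. Local twistor transport and its invariance
are classical \cite[\S 6.9]{PR}. Working in the scale defined by a solution is
the standard device for conformally Einstein metrics \cite{BEG}, and it also
appears in the tractor section of \cite{DG}. The rescaling law for sections of
$E$ is recorded in \cite{DT}, as is the remark that the prolonged equations
become identities for a K\"ahler metric, but the proof there rests on neither.
Our contribution is to check invariance directly on squares, which turns that
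remark into a proof.

The other two theorems of \cite{DT} are also proved by choosing a scale. Neither
is needed for the main one. Section \ref{sub_nonASD} treats metrics which are
not ASD; here the argument is only a streamlining of the original. Section
\ref{sec_projective} treats projective structures.

\subsection{Spinor conventions}
We use the notation of \cite{PR,DT}. Thus $\C\otimes TM=\spp\otimes\spp'$
locally, $a=AA'$, $g_{ab}=\ep_{AB}\ep_{A'B'}$, $\mu_A=\mu^B\ep_{BA}$ and
$\mu^A=\ep^{AB}\mu_B$. SD two--forms are written $\omega_{A'B'}\ep_{AB}$ and ASD
two--forms $\rho_{AB}\ep_{A'B'}$, with $\omega$ and $\rho$ symmetric. The form
$|\omega|^2=\omega_{A'B'}\omega^{A'B'}$ is positive definite on real $\omega$.
The SD and ASD Weyl spinors are $\psi_{A'B'C'D'}$ and $\psi_{ABCD}$, the
trace--free Ricci spinor is $\phi_{ABA'B'}$, $\Lambda=R/24$, and
\[
P_{ABA'B'}=\phi_{ABA'B'}-\Lambda\ep_{AB}\ep_{A'B'}.
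\]
We need the following textbook formulae \cite[Chapters 4--6]{PR}. The curvature
of $\spp'$ is
\begin{equation}\label{curv}
\ep_{A'B'}\phi_{ABC'D'}+\ep_{AB}\chi_{A'B'C'D'},\qquad
\chi_{A'B'C'D'}=\psi_{A'B'C'D'}
+\Lambda(\ep_{A'C'}\ep_{B'D'}+\ep_{A'D'}\ep_{B'C'}).
\end{equation}
When $\Lambda=0$ the Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla^{D}_{E'}\psi_{ABCD}=\nabla_A^{D'}\phi_{BCD'E'}.
\end{equation}
If $\hat g=\Omega^2g$ and $\Up=d\log\Omega$, then
$\hat\ep_{AB}=\Omega\ep_{AB}$, the Weyl spinor $\psi_{ABCD}$ is unchanged, and
\begin{equation}\label{rescale}
\begin{aligned}
\hat\nabla_{AA'}\mu_B&=\nabla_{AA'}\mu_B-\Up_{BA'}\mu_A,\\
\hat\nabla_{AA'}\nu^{B'}&=\nabla_{AA'}\nu^{B'}
+\ep_{A'}{}^{B'}\Up_{AC'}\nu^{C'},\\
\hat P_{ABA'B'}&=P_{ABA'B'}-\nabla_{AA'}\Up_{BB'}+\Up_{AB'}\Up_{BA'}.
\end{aligned}
\end{equation}
The same rules hold with primed and unprimed indices exchanged.

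\section{Conditions in the K\"ahler scale}\label{sec_conditions}
Let $\omega_{A'B'}$ be real and symmetric, with $|\omega|^2=2$. Then
\begin{equation}\label{square}
\omega_{A'C'}\omega_{B'}{}^{C'}=\ep_{A'B'},
\end{equation}
because the left side is skew and has trace $2$. Such spinors are the same thing
as positively oriented orthogonal almost complex structures, and $(g,\omega)$ is
K\"ahler when $\nabla\omega=0$. The first part of the next lemma is the case of
constant length in Pontecorvo's criterion \cite{Pon}. The second is the familiar
form of the curvature of a K\"ahler surface (see \cite{Der}).

\begin{lemma}\label{lemma_scale}
Let $|\omega|^2=2$. Then $(g,\omega)$ is K\"ahler if and only if
$\nabla_{A(A'}\omega_{B'C')}=0$. In that case there is a real symmetric
$\rho_{AB}$ such that
\begin{equation}\label{kahler_curv}
\phi_{ABA'B'}=\rho_{AB}\,\omega_{A'B'},\qquad
\psi_{A'B'C'D'}=3\Lambda\,\omega_{(A'B'}\omega_{C'D')}.
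\end{equation}
\end{lemma}
\noindent{\bf Proof.}
If the symmetrised derivative vanishes, then
$\nabla_{AA'}\omega_{B'C'}=\ep_{A'B'}K_{AC'}+\ep_{A'C'}K_{AB'}$ for some $K$.
Contract with $\omega^{B'C'}$. Since $|\omega|^2$ is constant we get
$\omega_{A'}{}^{C'}K_{AC'}=0$, and so $K=0$ by (\ref{square}). The converse is
trivial.

If $\omega$ is parallel, the curvature (\ref{curv}) commutes with it. The
centraliser of $\omega$ in $\mathfrak{sl}(2,\C)$ is its span, so
$\phi_{ABC'D'}=\rho_{AB}\omega_{C'D'}$ and
$\chi_{A'B'C'D'}=\mu_{A'B'}\omega_{C'D'}$ for some $\rho$ and $\mu$. As $\chi$ is
symmetric in its two pairs of indices, $\mu=f\omega$. Its trace gives
$6\Lambda=2f$, and its totally symmetric part gives the formula for
$\psi_{A'B'C'D'}$.
\koniec

\subsection{Non--vanishing SD Weyl spinor}\label{sub_nonASD}
Regard $\psi_{A'B'}{}^{C'D'}$ as a symmetric trace--free endomorphism of
$\Lambda^2_+$. Let ${\mathcal I}=|\psi|^2$ and ${\mathcal J}$ be the traces of
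its square and its cube. Where ${\mathcal I}\neq0$ put, as in \cite{DT},
\begin{align*}
V_{AA'}&=\frac{1}{|\psi|^2}\Big(\frac16\nabla_{AA'}|\psi|^2
+\frac43\psi^{B'C'D'E'}\nabla_{AB'}\psi_{C'D'E'A'}\Big),\\
T_{AA'B'C'D'E'}&=\nabla_{A(A'}\psi_{B'C'D'E')}-V_{A(A'}\psi_{B'C'D'E')}.
\end{align*}

\begin{theo}[{\cite[Theorem 2.2]{DT}}]\label{theo_nonASD}
Suppose that $\psi_{A'B'C'D'}$ is nowhere zero. The conditions
\[
{\mathcal I}^3=6{\mathcal J}^2,\qquad T=0,\qquad dV=0
\]
are conformally invariant, and they hold if and only if $[g]$ locally contains
a K\"ahler metric.
\end{theo}
\noindent{\bf Proof.}
Contract all lower primed indices with an auxiliary spinor $\xi^{A'}$, so that
$\psi$, $\omega$, $V_A$, $T_A$ become polynomials in $\xi$. Write $L_A\psi$ for
the polynomial given by $\nabla_{AA'}\psi_{B'C'D'E'}$, and similarly for other
fields. Then $T_A=L_A\psi-V_A\psi$.

We have $\psi^{B'C'D'E'}\psi_{B'C'D'A'}=\frac12|\psi|^2\delta^{E'}_{A'}$. Hence,
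for any one--form $Y$,
\[
\psi^{B'C'D'E'}\big(\nabla_{A(A'}\psi_{B'C'D'E')}-Y_{A(A'}\psi_{B'C'D'E')}\big)
=\tfrac35|\psi|^2(V-Y)_{AA'},
\]
and $V$ is the only one--form for which this contraction vanishes. By
(\ref{rescale}), $\hat L_A\psi=L_A\psi-4\Up_A\psi$. So $\hat V=V-4\Up$ and
$\hat T=T$, and the last two conditions are invariant.

In terms of the eigenvalues of $\psi$ we have
${\mathcal I}^3-6{\mathcal J}^2=2\prod_{i<j}(\lambda_i-\lambda_j)^2$. The first
condition therefore says that exactly two of them coincide, which is also
invariant. Equivalently, $\psi=f\omega^2$ locally, where $f\ne0$ and $\omega$ is
an eigenvector for the simple eigenvalue with $|\omega|^2=2$. Put
$W=V-d\log|f|$. Since $\hat f=\Omega^{-2}f$, we find
\begin{equation}\label{TW}
\hat W=W-2\Up,\qquad T_A=f\omega\,(2L_A\omega-W_A\omega).
\end{equation}

In a K\"ahler scale, Lemma \ref{lemma_scale} gives $\psi=f\omega^2$ with
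$\omega$ parallel. Then $L_A\psi=(L_A\log|f|)\psi$, so $V=d\log|f|$ and $T=0$.
Conversely, suppose that the three conditions hold. Then $W$ is closed, and
locally we can rescale to make $W=0$. Now (\ref{TW}) gives $L_A\omega=0$, and
this scale is K\"ahler by Lemma \ref{lemma_scale}.
\koniec

\subsection{The rank ten bundle}\label{sub_bundle}
Write sections of $E$ as $X=(\omega_{A'B'},K_{AA'},\rho_{AB})$. The connection
of \cite{DT} is
\begin{equation}\label{D}
\D_aX=\begin{pmatrix}
\nabla_{AA'}\omega_{B'C'}-\ep_{A'B'}K_{AC'}-\ep_{A'C'}K_{AB'}\\[3pt]
\nabla_{AA'}K_{BB'}+P_{ABA'C'}\omega_{B'}{}^{C'}-\ep_{A'B'}\rho_{AB}\\[3pt]
\nabla_{AA'}\rho_{BC}+2P_{A'E'A(B}K_{C)}{}^{E'}
+K^D{}_{A'}\psi_{ABCD}-\omega_{A'}{}^{E'}\nabla^D_{E'}\psi_{ABCD}
\end{pmatrix},
\end{equation}
and sections are rescaled by the invertible rule
\begin{equation}\label{law}
\hat X=\begin{pmatrix}
\Omega^2\omega_{A'B'}\\[3pt]
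\Omega(K_{AA'}+\Up_{AB'}\omega_{A'}{}^{B'})\\[3pt]
\rho_{AB}+2\Up_{C'(A}K_{B)}{}^{C'}+\omega^{C'D'}\Up_{AC'}\Up_{BD'}
\end{pmatrix}.
\end{equation}
Both formulae become simple on squares. For a local twistor, that is a pair
$Z=(\pi^{A'},\eta_A)$, put
\[
Z^2=(\pi_{A'}\pi_{B'},\ \eta_A\pi_{A'},\ \eta_A\eta_B).
\]
This identifies $\C\otimes E$ with the symmetric square of $\spp'\oplus\spp^*$,
and we denote the symmetric product by a dot. The rule (\ref{law}) is the square
of
\begin{equation}\label{lawZ}
\hat\pi^{A'}=\pi^{A'},\qquad \hat\eta_A=\eta_A+\Up_{AB'}\pi^{B'}.
\end{equation}
Note that $\hat\pi_{A'}=\Omega\pi_{A'}$.

\begin{prop}\label{prop_inv}
The connection $\D$ is conformally invariant:
$\hat\D_a\hat X=\widehat{\D_aX}$.
\end{prop}
\noindent{\bf Proof.}
The difference of two connections is a tensor, and squares span each fibre of
$\C\otimes E$. So we may take $X=Z^2$. Define
\begin{align*}
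\alpha_a{}^{B'}&=\nabla_{AA'}\pi^{B'}-\ep_{A'}{}^{B'}\eta_A,\\
\beta_{aB}&=\nabla_{AA'}\eta_B+P_{ABA'C'}\pi^{C'},\\
Q_{ABC}&=\eta^D\psi_{ABCD}-\pi^{E'}\nabla^D_{E'}\psi_{ABCD}.
\end{align*}
By the Leibniz rule, (\ref{D}) reads
\begin{equation}\label{DZ}
\D_a(Z^2)=\begin{pmatrix}
\alpha_{aB'}\pi_{C'}+\pi_{B'}\alpha_{aC'}\\
\beta_{aB}\pi_{B'}+\eta_B\alpha_{aB'}\\
\beta_{aB}\eta_C+\eta_B\beta_{aC}+\pi_{A'}Q_{ABC}
\end{pmatrix}
=2Z\cdot(\alpha_a,\beta_a)+\begin{pmatrix}0\\0\\ \pi_{A'}Q_{ABC}\end{pmatrix}.
\end{equation}

The pair $(\alpha_a,\beta_a)$ is the local twistor derivative of $Z$. From
(\ref{rescale}) and (\ref{lawZ}) we read off
$\hat\alpha_a{}^{B'}=\alpha_a{}^{B'}$, and
\begin{align*}
\hat\beta_{aB}&=\nabla_{AA'}(\eta_B+\Up_{BC'}\pi^{C'})
-\Up_{BA'}(\eta_A+\Up_{AC'}\pi^{C'})\\
&\qquad+(P_{ABA'C'}-\nabla_{AA'}\Up_{BC'}+\Up_{AC'}\Up_{BA'})\pi^{C'}\\
&=\beta_{aB}+\Up_{BC'}\alpha_a{}^{C'}.
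\end{align*}
So this pair obeys (\ref{lawZ}), and the first term on the right of (\ref{DZ})
obeys (\ref{law}).

For the second term, (\ref{rescale}), (\ref{lawZ}) and the symmetry of
$\psi_{ABCD}$ give
\[
\Omega\,\hat\nabla^D_{E'}\psi_{ABCD}=(\nabla^D_{E'}+\Up^D{}_{E'})\psi_{ABCD},
\qquad
\Omega\,\hat\eta^D=\eta^D+\Up^D{}_{E'}\pi^{E'}.
\]
The $\Up$ terms cancel in $\hat Q$, so $\hat Q=\Omega^{-1}Q$ and
$\pi_{A'}Q_{ABC}$ is unchanged. This is what (\ref{law}) requires of a section
whose first two components vanish.
\koniec

\subsection{Vanishing SD Weyl spinor}\label{sub_ASD}
We can now prove the main theorem.

\begin{theo}[{\cite[Theorem 2.3]{DT}}]\label{theo_main}
Let $(M,g)$ have ASD conformal curvature. The K\"ahler structures in $[g]$ are
in one--to--one correspondence with the sections $X=(\omega,K,\rho)$ of $E$ such
that $\D X=0$ and $|\omega|^2$ is nowhere zero. The metric and the K\"ahler form
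determined by $X$ are
\[
\Omega^2g\quad\mbox{and}\quad\Omega^3\omega_{A'B'}\ep_{AB},
\qquad\mbox{where}\quad\Omega^{-2}=\tfrac12|\omega|^2.
\]
In particular, $g$ is locally conformal to K\"ahler if and only if such sections
exist locally.
\end{theo}
\noindent{\bf Proof.}
Under (\ref{law}) the function $|\omega|^2$ is multiplied by $\Omega^2$. So the
metric in the statement is the unique one in $[g]$ for which $|\omega|^2=2$, and
by Proposition \ref{prop_inv} we may work in that scale. It remains to prove the
following, for any metric in the class, again called $g$, and any real $\omega$
with $|\omega|^2=2$. The pair $(g,\omega)$ is K\"ahler if and only if $\omega$
is the first component of a parallel section, and this section is then unique.

Suppose that $\D X=0$. The first row of (\ref{D}) gives
$\nabla_{A(A'}\omega_{B'C')}=0$, so $(g,\omega)$ is K\"ahler by Lemma
\ref{lemma_scale}. The same row then gives $K=0$, and the second row determines
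$\rho$. This proves uniqueness.

Suppose that $(g,\omega)$ is K\"ahler. Since $\psi_{A'B'C'D'}=0$, formulae
(\ref{kahler_curv}) give $\Lambda=0$ and
$P_{ABA'B'}=\phi_{ABA'B'}=\rho_{AB}\omega_{A'B'}$. Take $X=(\omega,0,\rho)$. The
first row of $\D X$ vanishes because $\omega$ is parallel, and the second
vanishes by (\ref{square}). The third vanishes because, by (\ref{bianchi}) and
(\ref{square}),
\[
\omega_{A'}{}^{E'}\nabla^D_{E'}\psi_{ABCD}
=\omega_{D'E'}\omega_{A'}{}^{E'}\nabla_A^{D'}\rho_{BC}
=\ep_{D'A'}\nabla_A^{D'}\rho_{BC}
=\nabla_{AA'}\rho_{BC}.
\]
\koniec

If $M$ is connected, every non--zero parallel section satisfies $|\omega|^2\ne0$
on a dense open set. Indeed, if $\omega$ vanishes on an open set, then the first
two rows of (\ref{D}) make $K$ and $\rho$ vanish there, and so $X=0$.

\section{The link with projective structures}\label{sec_projective}
A projective structure $[\gamma]$ on a surface $U$ is a class of torsion--free
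connections with the same unparametrised geodesics. It is metrisable if it
contains the Levi--Civita connection of a definite or Lorentzian metric. In
coordinates $x^i$ the class has a unique member $\Pi$ with $\Pi^k_{kj}=0$. Its
Riemannian extension is the $(2,2)$ metric
\begin{equation}\label{ext}
g=dx^i\,(dz_i-\Pi^k_{ij}z_k\,dx^j)
\end{equation}
on $M=T^*U$, which in \cite{DT} is identified with $TU$ by means of
$dx^1\wedge dx^2$. The fibres and the zero section $U_0$ are totally null and
transverse, so we may orient $M$ so that their tangent planes all have the form
$\iota\otimes\spp'$ with $\iota\in\spp$. With this orientation it is known that
$\psi_{A'B'C'D'}=0$ \cite{DW,BDE}.

A para--K\"ahler structure is defined like a K\"ahler one, by a parallel skew
endomorphism $J$, but with $J^2=\mathrm{Id}$. In this section we allow the
fundamental form to be either SD or ASD. The next theorem is local on $U$, with
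the metrics defined on whole fibres of $M$.

\begin{theo}[{\cite[Theorem 4.1]{DT}}]\label{theo_proj}
The projective structure $[\gamma]$ is metrisable if and only if the conformal
class of \eqref{ext} contains a K\"ahler or a para--K\"ahler metric.
\end{theo}
The first half of the proof is the construction of \cite{DT} (see also
\cite{AR}), written in a moving frame. Both arguments printed in
\cite[\S4]{DT} lead from a metric on $U$ to a structure on $M$. The second half
below supplies the converse.

\medskip
\noindent{\bf Proof.}
Let $[\gamma]$ contain the Levi--Civita connection $\Gamma$ of $h$. Taking a
trace shows that $\Gamma^k_{ij}=\Pi^k_{ij}+\delta^k_i\Up_j+\delta^k_j\Up_i$, with
$\Up=d\log\Omega$ and $\Omega=|\det h|^{1/6}$. In the fibre coordinates
$y_i=\Omega^2z_i$ we then have
$\Omega^2g=dx^i(dy_i-\Gamma^k_{ij}y_k\,dx^j)$.

Work over $\R[e]$, where $\bar e=-e$, and $e^2=-1$ or $e^2=1$ according as $h$ is
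definite or Lorentzian. Write $h=\pm\theta\bar\theta$, so that
$d\theta=e\tau\wedge\theta$ for a real connection form $\tau$. Define $p$ by
$y_idx^i=\mathrm{Re}(p\bar\theta)$, and let $\zeta=dp-e\tau p$ be its covariant
differential. Then
\[
\Omega^2g=\mathrm{Re}(\zeta\bar\theta),\qquad
d\zeta=e\tau\wedge\zeta-ep\,d\tau,\qquad
\zeta\wedge\bar\theta=d(p\bar\theta).
\]
Define $J$ by $\theta\circ J=e\theta$ and $\zeta\circ J=e\zeta$. It is skew, and
$J^2=e^2\,\mathrm{Id}$. It is integrable, because $d\tau$ is a multiple of
$\theta\wedge\bar\theta$ and so the ideal generated by $\theta$ and $\zeta$ is
closed under $d$. Its fundamental form is a constant multiple of
$\mathrm{Re}(e\,\zeta\wedge\bar\theta)$, which is exact. Hence $(\Omega^2g,J)$ is
K\"ahler or para--K\"ahler. The form is SD, since $J$ preserves the vertical
planes and is trace--free on them.

Conversely, let $(\Omega^2g,J)$ be K\"ahler or para--K\"ahler. Along $U_0$ the
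metric (\ref{ext}) has $g(\p_i,\p_j)=0$ and $\nabla_{\p_i}\p_j=\Pi^k_{ij}\p_k$,
where $\p_i=\p/\p x^i$. Therefore
\[
\hat\nabla_{\p_i}\p_j=\Pi^k_{ij}\p_k+\Up_i\p_j+\Up_j\p_i
\qquad\mbox{along }U_0.
\]
So $\hat\nabla$ restricts to a connection on $U_0\cong U$ which belongs to
$[\gamma]$ and preserves the area form $v=\Omega^3dx^1\wedge dx^2$.

If the fundamental form is SD, then $J$ acts on the factor $\spp'$. It restricts
to a parallel, trace--free, invertible endomorphism $j$ of $TU_0$. Thus
$h=v(\,\cdot\,,j\,\cdot\,)$ is symmetric, non--degenerate and parallel, and
$[\gamma]$ is metrisable.

If the form is ASD, the algebraic argument for (\ref{kahler_curv}) shows that
$\psi_{ABCD}$ is a multiple of $\omega_{(AB}\omega_{CD)}$ with $\omega_{AB}$
non--null. So $\psi_{ABCD}$ vanishes wherever the function
$I=\psi_{ABCD}\psi^{ABCD}$, computed for $g$, vanishes. The dilation
$z\mapsto tz$ multiplies $g$ by $t$, whence $I(x,z)=t^2I(x,tz)$. Letting $t\to0$
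gives $I=0$. Thus $g$ is conformally flat. Near each point of $U_0$ its class
contains a flat metric, and that metric has a SD K\"ahler form. The previous
case, which used only a neighbourhood of a point of $U_0$, now applies.
\koniec

\end{document}
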